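\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,framed,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{obs}[defn]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{proofClaim}
 {\begin{proof}\renewcommand\qedsymbol{$\blacksquare$}}{\end{proof}}

\newcommand{\tmin}{\tau_{\min}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\net}{\mathcal{N}}

\title{Tight Bounds on the Number of Phases of\\
Instantaneous Dynamic Equilibrium Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

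\begin{abstract}
In an instantaneous dynamic equilibrium (IDE) of the Vickrey bottleneck model,
flow particles always continue along a path that is shortest with respect to the
current queues. Graf and Harks proved that in single-sink networks a natural
extension algorithm computes an IDE in finitely many phases, but the number of
phases needed remained open. Our main result is that at most
$P\cdot 2^{8m\lceil T/\tmin\rceil}$ phases occur before time $T$, where $m$ is the
number of edges, $\tmin$ is the shortest transit time and $P$ counts the jumps of
the inflow rates, and that this is optimal up to the constant in the exponent. We
also prove finiteness for acyclic networks with any number of sinks. Two networks
with six nodes mark the limits of such results. The first has two sinks, and each
of its IDE has infinitely many phases in finite time. The second has one source,
one sink and constant inflow, and its dynamic equilibrium (Nash flow over time)
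has infinitely many phases in finite time. Hence the extension algorithm of Koch
and Skutella need not terminate.
\end{abstract}

\section{Introduction}

Flows over time describe traffic or data that needs time to move through a
network. A standard model of congestion for such flows is due to
Vickrey~\cite{Vic}. Each edge $e$ of a directed graph has a transit time $\tau_e$
and a capacity $\nu_e$, and flow in excess of the capacity waits in a queue at the
entrance of the edge. Two kinds of selfish behavior have been studied in this
model. In a \emph{dynamic equilibrium} (DE), particles foresee all future queues
and arrive as early as possible. In an \emph{instantaneous dynamic equilibrium}
(IDE), they only know the present queues and reconsider their route at every node.

Both equilibria can be constructed by an \emph{extension algorithm}, see
\cite{KS,CCL} for DE and \cite{GHS} for IDE. It computes constant flow rates that
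continue the equilibrium, keeps them for as long as they are valid, and repeats.
Each step is called a \emph{phase}. The algorithm is exact, but it fails to
terminate if the phases accumulate.

Graf and Harks~\cite{GH} ruled this out for IDE in single-sink networks. For a
network with $n$ nodes, $m$ edges and maximum out-degree $\Delta$, their bound on
the number of phases up to the termination time $T$ is
\begin{equation}\label{eq:old}
 \bigO\Big(P\big(2(\Delta+1)^{4^\Delta+1}\big)^{2LmnT/\tmin^2}\Big).
\end{equation}
Here $P$ counts the jumps of the network inflow rates, $\tmin$ is the shortest
transit time, and $L\ge m$ is a sum of ratios of flow rates and capacities, which
can be exponential in the input size. Their lower bound is linear in $T$, and they
left it open which of the two bounds can be improved. Their theorem also leaves
open whether a single sink is needed, and whether the analogous statement holds
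for DE.

\subsection{Our Contribution and Proof Techniques}

We answer these three questions. Our main result replaces \eqref{eq:old} by a
bound that does not involve the capacities or the size of the inflow rates.

\begin{framed}\noindent
Theorem~\ref{thm:main}: In a single-sink network, every run of the extension
algorithm reaches time $T$ after at most $P\cdot2^{8m\lceil T/\tmin\rceil}$ phases.
\end{framed}

We attach a potential to every node and use it to show that the same sets of active
edges and non-empty queues cannot occur twice, as long as the node inflow rates are
constant and the active edges respect one topological order. To control the changes
of this order, we show that the slope of a distance label can jump upwards by at
most $n-1$, and we group the slopes into clusters separated by larger gaps.

We then show that only the constant in the exponent can be improved.

\begin{framed}\noindent
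Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}: There are acyclic single-sink
networks in which every IDE has $P\cdot2^{\Omega(mT/\tmin)}$ phases before time $T$.
Even on a fixed graph, the number of phases can be exponential in the termination
time and doubly exponential in the encoding size.
\end{framed}

A node whose outgoing edges are empty takes the minimum of two labels, whereas a node
that feeds two queues takes their average. Together they apply the tent map to a
difference of labels. Labels propagate without delay, so $d$ layers of such nodes
multiply the frequency of an oscillation by $2^d$ at once. Two stacks of layers then
pass the oscillation back and forth.

Finally, we determine how far finiteness extends.

\begin{framed}\noindent
Theorems~\ref{thm:acyclic} and~\ref{thm:twosinks}: In an acyclic network with $k$
sinks, $P\cdot2^{(k+3)m\lceil T/\tmin\rceil}$ phases suffice. In contrast, there is a
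network with cycles and two sinks in which every IDE has infinitely many phases in
finite time.
\end{framed}

\begin{framed}\noindent
Theorem~\ref{thm:DE}: There is an acyclic network with six nodes, eight edges, one
source, one sink and constant inflow rate in which every DE has infinitely many
phases in finite time.
\end{framed}

In both examples two route choices switch at exactly the same times. Their joint
effect on a third choice outweighs the effect of that choice on itself, and this
forces the equilibrium into a spiral of finite duration.

\subsection{Related Work}

Koch and Skutella~\cite{KS} described the derivatives of DE by thin flows with
resetting and introduced the extension algorithm. Cominetti, Correa and
Larr\'e~\cite{CCL} proved that thin flows exist and have unique labels. Cominetti,
Correa and Olver~\cite{CCO} gave instances with exponentially many phases, and Olver,
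Sering and Vargas Koch~\cite{OSV} proved that the arrival times of DE are unique.
Whether a bounded interval can contain infinitely many phases is left open in
\cite{CCL,Kai,OSV,GH}, and we are not aware of an earlier answer. With
spillback~\cite{ZSN} or tolls~\cite{GRV}, a DE may fail to reach a steady state in
finite time. These examples concern extended models and an unbounded time horizon.

For IDE in the Vickrey model, Graf, Harks and Sering~\cite{GHS} proved existence, the
extension property and, for a single sink, termination. They also found multi-sink
networks in which flow cycles forever. This is different from the accumulation in
Theorem~\ref{thm:twosinks}, which takes place before any particle has left its first
edge. Explicit bounds on the termination time are given in~\cite{GHPoA}, and the
thesis~\cite{Graf} is devoted to IDE. The closest work is~\cite{GH}. From it we take
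the node-by-node analysis in a topological order and the induction over time windows
of length $\tmin$.

Three further ideas come from other areas. The monotonicity of our potential is an
analogue of the fact that the gradient flow of a convex function slows
down~\cite{Bre}. Iterating the tent map is a well-known way to create exponentially
many linear pieces, see e.g.~\cite{Tel}. The spirals of Section~\ref{sec:infinite}
realize in networks a classical phenomenon of discontinuous differential equations,
see Filippov~\cite{Fil}.

\section{Model and the Extension Algorithm}\label{sec:model}

We use the multi-commodity model of~\cite{GHS}. A \emph{network} consists of a
directed graph $G=(V,E)$ with $n\ge2$ nodes and $m\ge1$ edges, rational transit times
$\tau_e>0$ and capacities $\nu_e>0$, and $k$ commodities. We write
$\tmin\coloneqq\min_e\tau_e$, and $\delta_v^+$ and $\delta_v^-$ for the edges leaving
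and entering $v$. Commodity $i$ has a sink $t_i$ and network inflow rates
$u_{i,v}\ge0$, which vanish unless $v\ne t_i$ and $v$ can reach $t_i$. These rates are
right-continuous step functions with bounded support and rational data. Let $P$ be
the number of \emph{jump times}, i.e.\ of times at which at least one of them jumps,
with time $0$ included. In a \emph{single-sink network} we have $k=1$, drop the index
$i$, and assume that every node can reach the sink $t$. Then $n\le m+1$.

A \emph{flow over time} consists of locally integrable edge inflow and outflow rates
$f^+_{i,e},f^-_{i,e}\ge0$. Their integrals from time $0$ are $F^\pm_{i,e}$, and
omitting $i$ means summing over the commodities. The \emph{waiting time} and the
\emph{current travel time} of $e$ are
\[
 z_e(\theta)\coloneqq\frac{F_e^+(\theta)-F_e^-(\theta+\tau_e)}{\nu_e}
 \qquad\text{and}\qquad c_e(\theta)\coloneqq\tau_e+z_e(\theta).
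\]
The \emph{gross inflow rates} are
$b_{i,v}\coloneqq u_{i,v}+\sum_{e\in\delta_v^-}f^-_{i,e}$ for $v\ne t_i$, and
$b_{i,t_i}\coloneqq0$. A flow is \emph{feasible} if $f_e^-=0$ on $[0,\tau_e)$ and, for
almost all $\theta\ge0$,
\begin{align}
 \textstyle\sum_{e\in\delta_v^+}f^+_{i,e}(\theta)&=b_{i,v}(\theta),\label{eq:cons}\\
 f_e^-(\theta+\tau_e)&=\begin{cases}\nu_e&\text{if }z_e(\theta)>0,\\
   \min\{f_e^+(\theta),\nu_e\}&\text{otherwise,}\end{cases}\label{eq:cap}\\
 F^-_{i,e}(\theta+c_e(\theta))&=F^+_{i,e}(\theta).\label{eq:fifo}
\end{align}
The last condition is the first-in-first-out rule. By \eqref{eq:cap} we have
$z_e'=g_e(f_e^+)$, where $g_e(x)\coloneqq x/\nu_e-1$ if $z_e>0$ and
$g_e(x)\coloneqq\max\{x/\nu_e-1,0\}$ otherwise. Equivalently,
\begin{equation}\label{eq:reflect}
 \nu_ez_e(\theta)=\max_{0\le\theta'\le\theta}\int_{\theta'}^{\theta}
 \big(f_e^+(\xi)-\nu_e\big)\,d\xi .
\end{equation}

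The \emph{label} $\ell_{i,v}(\theta)$ is the length of a shortest $v$-$t_i$ path with
respect to $c(\theta)$. It is defined only if such a path exists, and undefined labels
are ignored throughout. The \emph{slack} of $e=vw$ for commodity $i$ is
$\sigma_{i,e}\coloneqq c_e+\ell_{i,w}-\ell_{i,v}\ge0$. The pair $(i,e)$ is
\emph{active} if its slack is zero. The active edges of one commodity at one time form
an acyclic graph.

\begin{defn}
A feasible flow is an \emph{instantaneous dynamic equilibrium (IDE)} if, for almost
all $\theta$, every pair $(i,e)$ with $f^+_{i,e}(\theta)>0$ is active at time $\theta$.
\end{defn}

An IDE \emph{up to time} $T$ has edge inflow rates defined on $[0,T)$ and satisfies all
conditions there. The following is the algorithm of \cite{GHS,GH}, stated for any
number of commodities and with an explicit list of events.

\begin{framed}\noindent
\textbf{Extension algorithm.} Start at $\theta=0$ and repeat the following two steps.
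\begin{enumerate}
\item Choose constant edge inflow rates $x_{i,e}\ge0$ with
$\sum_{e\in\delta_v^+}x_{i,e}=b_{i,v}(\theta)$ such that all pairs with $x_{i,e}>0$ are
active on some interval $[\theta,\theta+\varepsilon)$.
\item Keep these rates and advance $\theta$ to the next \emph{event}: a gross inflow
rate jumps, a positive slack reaches zero, or a positive waiting time reaches zero.
\end{enumerate}
\end{framed}

If $k=1$ or $G$ is acyclic, then Step~1 can be carried out node by node, treating the
head of every active edge before its tail. At node $v$ we minimize the convex function
\[
 \sum_{e=vw\in\delta_v^+}\Big(\int_0^{x_e}g_e(\xi)\,d\xi
   +\sum_i x_{i,e}\,\partial_+\ell_{i,w}(\theta)\Big),\qquad x_e\coloneqq\sum_ix_{i,e},
\]
over all distributions of the rates $b_{i,v}(\theta)$ to active pairs. By the
optimality conditions, commodity $i$ only uses active edges that minimize
$g_e(x_e)+\partial_+\ell_{i,w}(\theta)$, and these edges stay active. The program is
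piecewise quadratic with rational data, so it can be solved exactly. For $k=1$ this
is the water filling procedure of~\cite{GHS}. Our bounds hold for every choice made in
Step~1.

A \emph{phase} of a run is the open interval covered by one execution of Step~2. The
waiting times are affine on a phase. The labels are affine at its beginning, and their
affine continuations solve the shortest path equations until some positive slack
reaches zero. This gives the following observation.

\begin{obs}\label{obs:phase}
On a phase, all waiting times, labels and slacks are affine. In particular, each
waiting time and each slack is either zero or positive throughout the phase.
\end{obs}

The \emph{configuration} of a phase consists of its set of active pairs and its set of
edges with positive waiting time. There are at most $2^{(k+1)m}$ configurations.

For lower bounds we say that a flow \emph{has at least $N$ phases} in an interval if
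this interval cannot be split into fewer than $N$ intervals on each of which all edge
inflow rates are constant almost everywhere. A flow \emph{terminates} by time $T$ if
all particles have reached their sinks by then. Every IDE terminates by a computable
time if $k=1$ \cite{GHS,GHPoA}. The same is clear if $G$ is acyclic, as no queue exceeds
the total flow volume. So in both cases it suffices to run the algorithm up to a given
time $T$.

\section{Upper Bounds on the Number of Phases}\label{sec:upper}

In this section we fix finitely many initial phases of a run and only consider time
intervals covered by them. Our bounds do not depend on how many phases were fixed. They
therefore hold for the whole run and show that it passes every finite time.

For a phase $J$ we write $x_{i,e}$ for its rates, $\zeta_e\ge-1$ for the slope of $z_e$
and $\lambda_{i,v}$ for the slope of $\ell_{i,v}$. The corresponding values of a phase
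$\tilde J$ carry a tilde.

\subsection{Acyclic Networks}

We define the \emph{potential} of a node $v$ in a phase $J$ by
\[
 \Psi_v(J)\coloneqq\sum_ib_{i,v}\lambda_{i,v}
   -\frac12\sum_{e\in\delta_v^+}\nu_e(1+\zeta_e)^2 .
\]
The next three lemmas hold in every network.

\begin{lemma}\label{lem:pot}
Let $J$ and $\tilde J$ be phases with the same gross inflow rates such that $\tilde J$
directly follows $J$ or has the same configuration as $J$. Let $v$ be a node with
$\tilde\lambda_{i,w}=\lambda_{i,w}$ whenever $x_{i,e}>0$ for an edge $e=vw$. Then
\[
 \Psi_v(\tilde J)\le\Psi_v(J)-\frac12\sum_{e\in\delta_v^+}\nu_e(\tilde\zeta_e-\zeta_e)^2 .
\]
\end{lemma}

\begin{proof}
In both cases, a slack or waiting time that vanishes on $J$ also vanishes at the left
end of $\tilde J$. It therefore has a non-negative slope on $\tilde J$. If $x_{i,e}>0$
for $e=vw$, this applies to $\sigma_{i,e}$, and we get
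$\lambda_{i,v}=\zeta_e+\lambda_{i,w}$ and
$\tilde\lambda_{i,v}\le\tilde\zeta_e+\lambda_{i,w}$. We subtract, multiply by $x_{i,e}$
and sum to obtain the first inequality in
\[
 \sum_ib_{i,v}(\tilde\lambda_{i,v}-\lambda_{i,v})
 \le\sum_{e\in\delta_v^+}x_e(\tilde\zeta_e-\zeta_e)
 \le\sum_{e\in\delta_v^+}\nu_e(1+\zeta_e)(\tilde\zeta_e-\zeta_e).
\]
For the second one, note that $x_e=\nu_e(1+\zeta_e)$ unless $z_e$ vanishes on $J$. In
that case $x_e\le\nu_e$ and $\zeta_e=0\le\tilde\zeta_e$. The lemma now follows from the
identity $2p(\tilde p-p)=\tilde p^2-p^2-(\tilde p-p)^2$ with $p=1+\zeta_e$ and
$\tilde p=1+\tilde\zeta_e$.
\end{proof}

We call an open interval $I$ \emph{calm} if all gross inflow rates are constant on it.
Let $E_I$ be the set of edges that are active for some commodity in some phase meeting
$I$.

\begin{lemma}\label{lem:norepeat}
If $I$ is calm and $E_I$ is acyclic, then the phases meeting $I$ have pairwise different
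configurations. In particular, there are at most $2^{(k+1)m}$ of them.
\end{lemma}

\begin{proof}
Suppose that $J$ and a later phase $\tilde J$ both meet $I$ and have the same
configuration. Their convex hull $H$ is calm. We show for every node $v$ that the labels
of $v$ and the waiting times on $\delta_v^+$ are affine on $H$. Since $E_I$ is acyclic,
we may assume by induction that this holds for the heads of all edges in
$E_I\cap\delta_v^+$.

Then Lemma~\ref{lem:pot} applies at $v$ to any two consecutive phases in $H$, and also to
the pair $(\tilde J,J)$. When we add up these inequalities, the potentials cancel. Hence
no slope $\zeta_e$ with $e\in\delta_v^+$ changes in $H$. For $v\neq t_i$, the label
$\ell_{i,v}$ is thus the minimum on $H$ of the affine functions $c_e+\ell_{i,w}$ with
$e=vw\in E_I$. An edge that is active for $i$ on $J$ is also active on $\tilde J$. Its
function is minimal on both phases and therefore on all of $H$. So $\ell_{i,v}$ is affine
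on $H$, which completes the induction.

All slacks and waiting times are now affine and non-negative on the open interval $H$.
Each of them is therefore zero throughout or positive throughout. So $H$ contains no
event, although it contains the right end of $J$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:windows}
Suppose that every calm interval of length at most $\tmin$ meets at most $B$ phases. Then
for every integer $j\ge0$, at most $P\,((m+2)B)^j$ phases begin before time $j\tmin$.
\end{lemma}

\begin{proof}
Let $N_j$ be the number of these phases and $C\coloneqq(m+2)B$. On a phase, both
$F^+_{i,e}$ and the non-decreasing function $\theta\mapsto\theta+c_e(\theta)$ are affine.
By \eqref{eq:fifo}, the outflow rates of $e$ can therefore jump only at times
$\theta+c_e(\theta)\ge\theta+\tmin$, where $\theta$ is the beginning of a phase. So before
time $(j+1)\tmin$ the gross inflow rates jump at no more than $P+mN_j$ times. Cutting at
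these times and at the multiples of $\tmin$ gives
\[
 N_{j+1}\le B\,(P+mN_j+j+1).
\]
Since $N_0=0$ and $j+1\le C^j$, induction yields $N_j\le PC^j$.
\end{proof}

\begin{theorem}\label{thm:acyclic}
In an acyclic network with $k$ commodities, every run of the extension algorithm reaches
time $T$ after at most $P\cdot2^{(k+3)m\lceil T/\tmin\rceil}$ phases.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:norepeat} we can take $B=2^{(k+1)m}$ in Lemma~\ref{lem:windows}, and
$m+2\le4^m$.
\end{proof}

\subsection{General Single-Sink Networks}

Now let $k=1$ and let $G$ be arbitrary. Labels can grow very fast, so $E_I$ may contain
cycles even for a very short interval $I$. We will cut $I$ into pieces for which this does
not happen, with a number of pieces that depends only on the graph.

\begin{lemma}\label{lem:slopes}
Let $J$ and $\tilde J$ be phases with the same gross inflow rates.
\begin{enumerate}
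\item[(a)] If they have the same configuration, then $\tilde\lambda_v=\lambda_v$ for all $v$.
\item[(b)] If $\tilde J$ directly follows $J$, then $\tilde\lambda_v\le\lambda_v+n-1$ for
all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction along the common acyclic graph of active edges, starting at $t$. Let
$v\ne t$, and suppose that the slopes agree at the heads of the active edges leaving $v$.
Applying Lemma~\ref{lem:pot} to $(J,\tilde J)$ and to $(\tilde J,J)$ gives
$\tilde\zeta_e=\zeta_e$ for all $e\in\delta_v^+$. Any active edge $e=vw$ now shows that
$\tilde\lambda_v=\zeta_e+\lambda_w=\lambda_v$.

(b) Let $v\ne t$. The edges leaving $v$ that are active on $J$ receive a total rate of
$b_v$ during $J$ and of at most $b_v$ during $\tilde J$. So one of them, say $e=vw$,
satisfies $\tilde x_e\le x_e$. Then
$\tilde\zeta_e\le\tilde x_e/\nu_e\le x_e/\nu_e\le\zeta_e+1$. As $e$ is active on $J$ and at
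the left end of $\tilde J$, we have $\lambda_v=\zeta_e+\lambda_w$ and
$\tilde\lambda_v\le\tilde\zeta_e+\tilde\lambda_w$. Hence
\[
 \tilde\lambda_v-\lambda_v\le\tilde\lambda_w-\lambda_w+1 .
\]
The chosen edges are all active on $J$, so following them leads to $t$ in at most $n-1$
steps.
\end{proof}

\begin{lemma}\label{lem:calm}
A calm interval $I$ of length at most $\tmin$ meets at most $(n^2+1)16^m$ phases.
\end{lemma}

\begin{proof}
Consider all slopes $\lambda_v$ of all nodes in all phases meeting $I$. By
Lemma~\ref{lem:slopes}(a) they take at most $n4^m$ values. Sort these values and split the
list at every gap larger than $n-1$. We call the parts \emph{clusters} and number them in
increasing order. Two values in one cluster differ by less than $W\coloneqq n^24^m$. The
\emph{rank} of a node in a phase is the number of the cluster that contains its slope.

By Lemma~\ref{lem:slopes}(b) no rank ever increases, so the vector of ranks never returns
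to an earlier value. This vector is determined by the configuration, so it changes fewer
than $4^m$ times. We cut $I$ at these changes and at $W-1$ equidistant points. This leaves
at most $(n^2+1)4^m$ open pieces. Each piece $I'$ has constant ranks and length at most
$\tmin/W$.

\begin{claim}
For every piece $I'$, the set $E_{I'}$ is acyclic.
\end{claim}

\begin{proofClaim}
Let $e=vw\in E_{I'}$. In some phase meeting $I'$ we have
$\lambda_v=\zeta_e+\lambda_w\ge\lambda_w-1$, so the rank of $v$ is at least that of $w$.
Consequently, all nodes on a cycle in $E_{I'}$ have the same rank. For an edge $vw$ of
such a cycle, the function $\ell_v-\ell_w$ is at least $\tmin$ somewhere in $I'$, and its
slope has absolute value less than $W$. It is therefore positive on all of $I'$. But these
functions sum to zero along the cycle.
\end{proofClaim}

By Lemma~\ref{lem:norepeat}, each piece meets at most $4^m$ phases.
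\end{proof}

\begin{theorem}\label{thm:main}
In a single-sink network, every run of the extension algorithm reaches time $T$ after at
most
\[
 P\cdot2^{8m\lceil T/\tmin\rceil}
\]
phases.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:windows} and~\ref{lem:calm}. Since $n\le m+1$, we have
$(m+2)(n^2+1)\le16^m$ and hence $(m+2)B\le2^{8m}$.
\end{proof}

\section{Output Complexity of IDE Flows}\label{sec:lower}

We now prove a matching lower bound. It holds for all IDE, and hence for every algorithm
that lists the phases of its output.

\begin{theorem}\label{thm:lower}
For all integers $d,K,N\ge1$ there is an acyclic single-sink network with $\bigO(d)$ edges,
out-degrees at most $3$, $\tmin=1$ and $\bigO(N)$ jump times in which every IDE has at least
$N2^{dK}$ phases before time $\bigO(K)$ and terminates by time $\bigO(K+d)$. For $d=N=1$ its
encoding size is $\bigO(\log(K+1))$.
\end{theorem}

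All implied constants are absolute. We obtain part~(a) of the following corollary by taking
$d$, $K$ and $N$ to be small constant fractions of $m$, $T$ and $P$, and part~(b) by taking
$d=N=1$.

\begin{cor}\label{cor:lower}
\begin{enumerate}
\item[(a)] There are constants $c,C>0$ such that for all $m,P,T\ge C$ some acyclic
single-sink network with at most $m$ edges, at most $P$ jump times and $\tmin=1$ has the
following property. Every IDE has at least $P\cdot2^{cmT}$ phases in $[0,T]$ and, if
$T\ge m$, terminates by time $T$.
\item[(b)] On a fixed graph, the number of phases of every IDE can be exponential in the
termination time and doubly exponential in the encoding size of the instance.
\end{enumerate}
\end{cor}

We first build a network whose inflow rates jump often. Afterwards we let additional edges
produce these inflow rates.

\subsection{A Uniqueness Criterion}

The following lemma allows us to verify just one flow. Its proof is a standard monotonicity
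argument.

\begin{lemma}\label{lem:unique}
Let $f$ be an IDE up to time $T\le\infty$ in an acyclic single-sink network. Suppose that, at
almost all times, every node with positive gross inflow rate has at most one active outgoing
edge without a queue. Then every IDE $\tilde f$ has the same edge inflow rates as $f$ almost
everywhere on $[0,T)$.
\end{lemma}

\begin{proof}
Assume that the edge inflow rates agree before time $j\tmin$. Then the gross inflow rates
agree before time $(j+1)\tmin$. On this window we treat the nodes in reverse topological
order. So let $v\neq t$ be a node for which the labels at all heads of outgoing edges agree.
Put $h_e\coloneqq c_e+\ell_w$ for $e=vw$, and define $\tilde h_e$ likewise. Then
$h_e-\tilde h_e=z_e-\tilde z_e$. With sums over $\delta_v^+$, we get almost everywhere
\[
 \frac{d}{d\theta}\sum_e\frac{\nu_e}{2}(z_e-\tilde z_e)^2
 =\sum_e(f_e^+-\tilde f_e^+)(h_e-\tilde h_e)
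 -\sum_e\big(f_e^-(\theta+\tau_e)-\tilde f_e^-(\theta+\tau_e)\big)(z_e-\tilde z_e).
\]
The first sum on the right is at most $0$, since both flows distribute the same rate $b_v$,
one to minimizers of $h$ and the other to minimizers of $\tilde h$. Each term of the second
sum is at least $0$, since the longer of two queues discharges at full capacity. Thus the
waiting times on $\delta_v^+$ agree, and so do $\ell_v$ and the active edges leaving $v$. The
inflow rate is $0$ on inactive edges and $\nu_e(1+z_e')$ on edges with a queue. If $b_v>0$, at
most one edge remains, and its rate follows from~\eqref{eq:cons}.
\end{proof}

\subsection{Multiplying the Number of Phases}

\paragraph{The graph.}
The network $\net(d,K,N)$ has two identical \emph{sides}, numbered $0$ and $1$. A side has
nodes $x_0,\dots,x_d$, $y_0,\dots,y_d$, $w_1,\dots,w_d$, $s$ and $p$. It is attached to its own
\emph{exit} node $o$, which we do not count as part of the side. A bar denotes the
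corresponding node of the other side. Table~\ref{tab:side} lists the edges. In addition, each
exit is joined to $t$ by its own \emph{exit path} of $d$ edges with transit times $1$ and
capacities $\mu_1,\dots,\mu_d$, which we choose below. The graph is acyclic, has $\bigO(d)$
edges and has out-degrees at most $3$.

\begin{table}[ht]\centering
\begin{tabular}{l|l|c|c}
 type & edges ($1\le j\le d$) & $\tau_e$ & $\nu_e$\\\hline
 inner & $x_0o$, $y_0o$ & $1$ & $1$\\
  & $x_jw_j$ & $8$ & $1$\\
  & $w_jx_{j-1}$, $w_jy_{j-1}$ & $1$ & $2$\\
  & $y_jx_{j-1}$, $y_jy_{j-1}$ & $9$ & $1$\\
  & $sx_d$ & $8$ & $2$\\
  & $sp$ & $7$ & $2$\\
  & $py_d$ & $1$ & $2$\\\hline
 transfer & $p\bar x_0$ & $1$ & $2$\\\hline
 escape & $v\bar o$ for all nodes $v\ne s,p$ of the side & $24d$ & $2$
\end{tabular}
\caption{The edges that start in one side.}\label{tab:side}
\end{table}

\paragraph{Inflow into the sides.}
For $r=0,\dots,K$, \emph{round} $r$ is the interval $[8r+1,8r+8]$. Within a round we use the
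local time $\vartheta\coloneqq\theta-8r-1\in[0,7]$. In round $r$, side $r\bmod2$ is
\emph{working} and the other side is \emph{idle}. Let $\delta_r\coloneqq2^{-dr}/(2N)$. For a
given round put $\varepsilon_j\coloneqq4^{-j}\delta_r/2$ and
$U_j\coloneqq[1-\varepsilon_j/2,1+\varepsilon_j/2)$. In every round $r<K$ the working side has
the following network inflow rates, in local time and for $1\le j\le d$:
\begin{equation}\label{eq:inflows}
\begin{aligned}
 u_{y_0}&=\one_{[0,4)}+\one_{U_0}, &\qquad u_{x_j}&=\one_{[0,4)}+\one_{[0,1)}+\one_{U_j},\\
 u_s&=2\cdot\one_{[2,4)}, & u_{y_j}&=2\cdot\one_{[0,4)}+2\cdot\one_{[0,1)}.
\end{aligned}
\end{equation}
A \emph{$\delta$-comb starting at $\beta$} is the function that equals $2$ on the intervals
$[\beta+2i\delta,\beta+(2i+1)\delta)$ for integers $0\le i<1/(2\delta)$, and $0$ elsewhere. In
round $0$, the network inflow rate at the working node $x_0$ is a $\delta_0$-comb starting at
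local time $2$.

\paragraph{Inflow into the exit paths.}
On the exit path of side $h$, the tail of the $j$-th edge has the network inflow rate
\[
 \mu_j\Big(\one_{[0,8K+8)}+\sum_{0\le r\le K,\ r\not\equiv h\ (\mathrm{mod}\ 2)}
 \eta_r\one_{[8r,8r+1)}\Big),
 \qquad\eta_0\coloneqq25,\quad\eta_r\coloneqq50\ \text{ for }r\ge1 .
\]
We let $\mu_j$ be the total volume, rounded up, that enters the network in the two sides and at
the tails of the first $j-1$ edges of both exit paths.

\begin{prop}\label{prop:core}
The network $\net(d,K,N)$ has a unique IDE. It has at least $N2^{dK}$ phases in $[0,8K+8]$ and
terminates by time $33(K+1)+26d$.
\end{prop}

\begin{proof}
We first show that the exit paths act as a clock, which determines the active edges.

\begin{claim}\label{cl:clock}
For every feasible flow and throughout every round, the label of the idle exit exceeds that of
the working exit by at least $24d$. After time $33(K+1)$, all waiting times on the exit paths
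are at most $1$.
\end{claim}

\begin{proofClaim}
Suppose that an edge of an exit path only received the network inflow at its tail. Its waiting
time in round $r$ would be $25(r+1)$ if its side is idle and $25r$ if it is working. After time
$33(K+1)$ it would be $0$. By \eqref{eq:reflect} and the choice of $\mu_j$, all other flow adds
between $0$ and $1$ to these values.
\end{proofClaim}

\begin{claim}\label{cl:active}
Suppose that, at some time in a round, the edges of capacity $2$ in Table~\ref{tab:side} have no
queue and those of capacity $1$ have waiting time at most $3/2$. Then only inner edges are active
at the nodes of the working side. On the idle side, the only active edge at $p$ is the transfer
edge, and the only active edge at a node $v\ne s,p$ is its escape edge.
\end{claim}

\begin{proofClaim}
Let $o$ be the working exit. Every path of inner edges from the working side to $o$ has length at
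most $8+10.5d+2.5\le21d$. By Claim~\ref{cl:clock}, a path to $t$ that uses an escape edge or
visits $\bar o$ has length at least $\ell_o+24d$. This proves the statements on the working side
and on the idle node $p$. From an idle node $v\neq s,p$, the escape edge gives length exactly
$\ell_o+24d$. Every other path uses at least one edge before it reaches an escape edge or
$\bar o$, and is therefore longer.
\end{proofClaim}

We now construct, round by round, a flow that satisfies the hypothesis of
Claim~\ref{cl:active}. The idle side always sends arriving flow into its escape and transfer
edges. We maintain the following invariant:
\begin{quote}
At the beginning of round $r$ the edges of Table~\ref{tab:side} have no queues. Apart from
\eqref{eq:inflows}, the only flow reaching the working side in round $r$ is a $\delta_r$-comb at
$x_0$ that starts at local time $\beta_r\coloneqq2+\frac12(\delta_1+\dots+\delta_r)<3$.
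\end{quote}
It holds for $r=0$. The comb is sent into $x_0o$. The waiting time $A$ on this edge is zero
outside $[\beta_r,\beta_r+1]$. Inside, it moves back and forth between $0$ and $\delta_r$ with
slope $\pm1$.

Let $r<K$. On $[0,4]$ define $\psi(\vartheta)\coloneqq\min\{\vartheta,1\}$, let
$\varphi_j(\vartheta)$ be the length of $U_j\cap[0,\vartheta]$, and put
\[
 D_0\coloneqq A-\varphi_0,\qquad D_j\coloneqq\varphi_j-\tfrac12|D_{j-1}| .
\]
By induction, $D_j$ is piecewise linear, vanishes on $[0,1/2]$, and satisfies $|D_j|\le1/2$ and
$|D_j'|\le2$. We send the inflow at $y_0$ into $y_0o$, which gives waiting time $\varphi_0$. For
$j\ge1$ we send the inflow at $x_j$ into $x_jw_j$, which gives waiting time $\psi+\varphi_j$. At
$y_j$ we send
\[
 1+\psi'-\tfrac12D_{j-1}'\ \text{ into }y_jx_{j-1}\qquad\text{and}\qquad
 1+\psi'+\tfrac12D_{j-1}'\ \text{ into }y_jy_{j-1}.
\]
These rates are non-negative and sum to $u_{y_j}$. They produce the waiting times
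$\psi-D_{j-1}/2$ and $\psi+D_{j-1}/2$, which are positive on $(0,4]$. Finally, $s$ sends its inflow
to $p$ when $D_d>0$ and to $x_d$ otherwise. All waiting times are at most $3/2$.

We claim that $\ell_{x_j}-\ell_{y_j}=D_j$ on $[0,4]$. By Claim~\ref{cl:active} only inner edges
matter, so this is clear for $j=0$. If it holds for $j-1$, then both inner edges leaving $y_j$ give
the same length, and
\[
 \ell_{y_j}=9+\psi+\tfrac12(\ell_{x_{j-1}}+\ell_{y_{j-1}}),\qquad
 \ell_{x_j}=9+\psi+\varphi_j+\min\{\ell_{x_{j-1}},\ell_{y_{j-1}}\}.
\]
The difference is $D_j$. The two options at $s$ have lengths $8+\ell_{x_d}$ and $8+\ell_{y_d}$. So
all flow enters active edges.

On $[2,4]$ we have $\varphi_j=\varepsilon_j$, and the functions
$\hat D_j\coloneqq D_j/\varepsilon_j$ satisfy
\[
 \hat D_0=2A/\delta_r-1,\qquad\hat D_j=1-2|\hat D_{j-1}| .
\]
By induction, $\hat D_j=-1$ outside $[\beta_r,\beta_r+1]$. Inside, $\hat D_j$ moves back and forth
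between $-1$ and $1$ at constant speed, and each sweep takes time $2^{-j}\delta_r$. Hence the
inflow rate into $sp$ is a $\delta_{r+1}$-comb starting at $\beta_r+\delta_{r+1}/2=\beta_{r+1}$.

All queues of the working side are empty at local time $5.5$. The inner edges that we used either
lead to the exit or have transit time $7$, $8$ or $9$. Flow on the latter arrives during round
$r+1$, at a local time in $[0,6.5]$ and at a rate of at most $2$ per node. The side is idle by then,
so this flow leaves it through escape and transfer edges without forming queues. The comb needs time
$7+1=8$ from $s$ to $\bar x_0$, so it keeps its local time. This establishes the invariant for
$r+1$.

We have constructed an IDE, and Lemma~\ref{lem:unique} shows that it is the only one. Indeed, both
active edges at a working node $y_j$ with $j\geq1$ have a queue while that node has inflow, $D_d$ has
finitely many zeros in $[2,4]$, and every other node with positive inflow has a single active edge.
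In round $K$, the inflow rate into the working edge $x_0o$ is a comb with $N2^{dK}$ teeth. All flow
has reached an exit path by time $8K+8+24d$, and the termination time follows from
Claim~\ref{cl:clock}.
\end{proof}

\subsection{Generating the Inflow Rates}

It remains to reduce the number of jump times. The idea is to write the required inflow patterns
onto long edges while $\net(d,K,N)$ is still empty.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set aside the initial comb and, on the exit paths, the terms $\one_{[0,8K+8)}$ and
$\eta_0\one_{[0,1)}$. Together they have $\bigO(N)$ jump times. With $\kappa\coloneqq2^{-d}$, the
remaining inflow of $\net\coloneqq\net(d,K,N)$ is a sum of $\bigO(d)$ \emph{pulse trains}. A pulse
train enters at one node $v$, at a constant rate $\rho$, at those times $\theta$ for which
\[
 |\theta-\theta_0-16l|<a+\varepsilon\kappa^{2l}\qquad\text{for some }l\in\{0,\dots,R-1\}.
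\]
Here $0\le a\le2$, $0\le\varepsilon\le1/2$, $0\le\theta_0\le17$ and $R\le K$, and only $\bigO(1)$
different pairs $(\theta_0,R)$ occur. Let $M\coloneqq16K+48$. We replace each pulse train by a
\emph{generator} with eight edges that delivers it to $v$ with a delay of $4M+12$. The inflows set
aside are delayed by the same amount.

Fix a pulse train and put $\theta_1\coloneqq\theta_0+12$, $\kappa_1\coloneqq1$ and
$\kappa_2\coloneqq\kappa$. On $[\theta_1-4,\theta_1+4]$ let
\[
 C_1(\theta)\coloneqq4-|\theta-\theta_1|,\qquad C_2(\theta)\coloneqq\varepsilon\min\{1,C_1(\theta)\},
\]
and continue both functions to the right by $C_i(\theta+8)=-\kappa_iC_i(\theta)$. For
$\theta\ge\theta_1-4$ we have
\begin{equation}\label{eq:pulses}
 C_1(\theta)+C_2(\theta)>4-a\iff
 |\theta-\theta_1-16l|<a+\varepsilon\kappa^{2l}\ \text{ for some integer }l\ge0 .
\end{equation}
Indeed, within distance $3$ of $\theta_1+16l$ we have $C_2=\varepsilon\kappa^{2l}$, and at all other
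times both statements are false. Let $Z_i\coloneqq1+C_i/8$, extended linearly to $[0,\theta_1-4]$ with
$Z_i(0)=0$. Then $|Z_i'|\le1/8$, and $Z_i(\theta)>0$ for $\theta>0$.

The generator has nodes $\alpha_0,\alpha_1,\alpha_1',\alpha_2,\alpha_2'$, and we write
$\alpha_3\coloneqq t$. For $i=1,2$ it has the following edges, for which we prescribe inflow rates on
$[0,M)$:
\begin{center}
\begin{tabular}{l|c|c|c|c}
 edge & $\tau_e$ & $\nu_e$ & inflow rate & waiting time\\\hline
 $\alpha_i\alpha_i'$ & $8$ & $\rho$ & $\rho(1/2-\kappa_iZ_i')$ & $0$\\
 $\alpha_i'\alpha_{i+1}$ & $M$ & $\rho$ & $\rho(1+Z_i')$ & $Z_i$\\
 $\alpha_i\alpha_{i+1}$ & $M+8$ & $\rho\kappa_i$ & $\rho\kappa_i(1+Z_i')$ & $Z_i$
\end{tabular}
\end{center}
We choose the network inflow rates on $[0,M)$ so that flow is conserved, and set them to zero
afterwards. At $\alpha_i$ the rate is the constant $\rho(1/2+\kappa_i)$. At $\alpha_i'$ it is
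$\rho(1+Z_i')$ before time $8$ and $\rho\big(1/2+Z_i'(\theta)+\kappa_iZ_i'(\theta-8)\big)$ from then
on. This is positive, and it equals $\rho/2$ on $(\theta_1+4,M)$. Both edges leaving $\alpha_i$ are
active, and on $[\theta_1-4,M]$ we have $\ell_{\alpha_1}=2M+18+(C_1+C_2)/8$.

Let $\ell_v^0=\bigO(d)$ be the label of $v$ in the empty network. Node $\alpha_0$ has network inflow
rate $\rho$ on $[\theta_1-4,\theta_1-4+16R)\subseteq[0,M)$. It has two outgoing edges of capacity
$\rho$, with transit times
\[
 \tau_{\alpha_0v}\coloneqq4M\qquad\text{and}\qquad
 \tau_{\alpha_0\alpha_1}\coloneqq2M+\ell_v^0-18-\tfrac{4-a}{8}\ge M .
\]
Before time $M$, no flow leaves an edge of transit time at least $M$, and $\net$ is empty. So the route
via $\alpha_1$ is longer than the route via $v$ by $(C_1+C_2-4+a)/8$, which has only isolated zeros. By
\eqref{eq:pulses}, the flow entering $\alpha_0v$ is exactly the pulse train delayed by $12$.

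This describes an IDE up to time $M$, and by Lemma~\ref{lem:unique} every IDE agrees with it. No flow
enters $\alpha_0v$ later, and no edge leads from $\net$ into a generator. Every IDE therefore restricts on
$\net$ to the flow of Proposition~\ref{prop:core}, delayed by $4M+12=\bigO(K)$.

All generators together add $\bigO(d)$ edges and $\bigO(1)$ jump times. The total volume in a generator is
$\bigO(\rho M)$, so its edges of capacity $\rho$ have waiting times $\bigO(M)$. Its remaining edge
$\alpha_2t$ is only entered when it is no longer than the path via $\alpha_2'$. Hence all generators are
empty by time $\bigO(K+d)$. Finally, for $d=N=1$ the instance consists of $\bigO(1)$ rational numbers with
numerators and denominators of size $\bigO(K)$.
\end{proof}

\section{Equilibria with Infinitely Many Phases}\label{sec:infinite}

\subsection{IDE with Two Sinks}

By Theorems~\ref{thm:acyclic} and~\ref{thm:main}, finitely many phases suffice if the network is acyclic or
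has a single sink. We cannot drop both assumptions.

\begin{theorem}\label{thm:twosinks}
There is a network with six nodes, two sinks and inflow rates that are constant on $[0,10)$ in which every
IDE has infinitely many phases in $[0,63/17]$.
\end{theorem}

\begin{proof}
The graph consists of the path $v_3\to t_1\to v_1\to w\to v_2\to t_2$ and the five edges $v_1v_3$, $v_2v_3$,
$wt_1$, $t_2t_1$ and $v_3t_2$. The edge $v_3t_2$ has transit time $57$, and all others have transit time
$10$. The edges $e_1\coloneqq v_1w$, $e_2\coloneqq v_2t_2$ and $e_3\coloneqq v_3t_1$ have capacity $3$, and
all others have capacity $6$. During $[0,10)$, commodity $1$ enters at each of $v_1$ and $v_2$ at rate $4$.
Commodity $2$ enters at each of $v_1$ and $v_2$ at rate $1$, and at $v_3$ at rate $6$.

Consider any IDE on $[0,4]$. No flow leaves an edge during this time. Queues can only form on
$e_1,e_2,e_3$, and their waiting times $z_1,z_2,z_3$ are at most $4$. This leaves the following candidates
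for shortest paths, where $j=1,2$:
\begin{itemize}
\item At $v_j$, commodity $2$ always uses $e_j$.
\item At $v_j$, commodity $1$ compares the length $20+z_j$ via $e_j$ with $20+z_3$ via $v_3$.
\item At $v_3$, commodity $2$ compares the length $50+z_1+z_2+z_3$ via $e_3$ with $57$.
\end{itemize}
Put $Y_j\coloneqq z_j-z_3$ and $X\coloneqq z_1+z_2+z_3-7$. Almost everywhere we have $|z_j'|\le2/3$ and
$|z_3'|\le1$, as well as
\begin{equation}\label{eq:relay}
 z_j'=\begin{cases}\phantom{-}2/3&\text{if }Y_j<0,\\-2/3&\text{if }Y_j>0,\end{cases}\qquad
 z_3'=\begin{cases}\phantom{-}1&\text{if }X<0,\\-1&\text{if }X>0\text{ and }z_3>0.\end{cases}
\end{equation}

We first describe one solution of \eqref{eq:relay}. It has $z_1=z_2$. With $Y\coloneqq Y_1=Y_2$, the point
$(Y,X)$ moves as follows:
\begin{center}
\begin{tabular}{c|c|c|c|c}
 signs of $(Y,X)$ & $(-,-)$ & $(-,+)$ & $(+,+)$ & $(+,-)$\\\hline
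 $3\cdot(Y',X')$ & $(-1,7)$ & $(5,1)$ & $(1,-7)$ & $(-5,-1)$
\end{tabular}
\end{center}
It starts at $(0,-7)$ and reaches $(-1,0)$ at time $3$, where $z=(2,2,3)$. It then moves to $(0,1/5)$ in
time $3/5$, and on to $(1/35,0)$ in time $3/35$. The velocities in opposite quadrants are opposite, so this
half-turn repeats forever, scaled by $-1/35$ each time. The half-turns accumulate at
\[
 \theta^*=3+\frac{24}{35}\cdot\frac{1}{1-1/35}=\frac{63}{17}<4 .
\]
Since $\theta^*-3<1$, all three queues stay positive on $(0,\theta^*]$.

Now suppose that the waiting times of our IDE agree with this solution up to some time $\theta<\theta^*$.
Then $(Y,X)\neq(0,0)$ at time $\theta$. If both coordinates are non-zero, \eqref{eq:relay} determines all
slopes shortly after $\theta$. If $Y=0$, it determines $z_3'=\pm1$. Since $|z_j'|\le2/3$, both $Y_1$ and
$Y_2$ then leave zero in the direction of $-z_3'$. If $X=0$, it determines $z_1'+z_2'=\pm4/3$. Since
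$|z_3'|\le1$, the function $X$ then leaves zero in the direction of $z_1'+z_2'$. In each case all signs, and
hence all slopes, are those of our solution for some time after $\theta$. By continuity, the two agree on
$[0,\theta^*]$. So the inflow rate into $e_3$ switches infinitely often between $6$ and $0$.
\end{proof}

\subsection{Dynamic Equilibria}

We recall the facts on DE that we need; see \cite[Section~2]{OSV} for a summary. Flow enters at a single
source $s$ at a constant rate $u$ from time $0$ on. Let $a_v(\theta)$ be the earliest time at which a
particle that starts at time $\theta$ can reach $v$. In particular, $a_v(0)$ is the free-flow distance from
$s$ to $v$. The \emph{gap} of $e=vw$ is $y_e\coloneqq a_w-a_v-\tau_e$. Let $E'\coloneqq\{e:y_e\ge0\}$ and
$E^*\coloneqq\{e:y_e>0\}$. A \emph{thin flow with resetting} for $(E',E^*)$ consists of a static $s$-$t$
flow $x$ of value $u$ on $E'$ and of slopes $a'$ with $a_s'=1$ and
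\[
 a_w'=\min_{e=vw\in E'}\rho_e\ \text{ for }w\ne s,\qquad
 \rho_e\coloneqq\begin{cases}x_e/\nu_e&\text{if }e\in E^*,\\
 \max\{a_v',x_e/\nu_e\}&\text{otherwise,}\end{cases}
\]
where the minimum is attained by every edge with $x_e>0$. The slopes $a'$ exist and are unique~\cite{CCL}.
The extension algorithm for DE follows them until a non-zero gap reaches zero, and then starts a new phase.
The arrival times it computes are those of a DE \cite{KS,CCL}, and all DE have the same arrival
times~\cite{OSV}.

\begin{figure}[ht]\centering
\begin{tikzpicture}[x=2.3cm,>=stealth,thick,font=\small]
 \foreach \i in {0,...,5} \node[circle,draw] (v\i) at (\i,0) {$v_\i$};
 \draw[->] (v0) -- node[above]{$(1,200)$} (v1);
 \draw[->] (v1) -- node[above]{$(1,165)$} (v2);
 \draw[->] (v2) -- node[above]{$(1,150)$} (v3);
 \draw[->] (v3) -- node[above]{$(1,156)$} (v4);
 \draw[->] (v4) -- node[above]{$(1,170)$} (v5);
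 \draw[->] (v0) to[bend left=50] node[above]{$(33,48)$} (v4);
 \draw[->] (v1) to[bend left=50] node[above]{$(28,45)$} (v3);
 \draw[->] (v2) to[bend right=30] node[below]{$(16,60)$} (v5);
\end{tikzpicture}
\caption{A network with source $v_0$, sink $v_5$ and inflow rate $u=208$. The edges are labeled
$(\tau_e,\nu_e)$.}\label{fig:DE}
\end{figure}

\begin{theorem}\label{thm:DE}
In the network of Figure~\ref{fig:DE}, the arrival times of every DE have infinitely many breakpoints in
$[0,84]$. The extension algorithm for DE does not reach time $84$ in finitely many phases.
\end{theorem}

\begin{proof}
The network is a path $v_0,\dots,v_5$ with the three chords $v_0v_4$, $v_1v_3$ and $v_2v_5$. We write $a_j$
for $a_{v_j}$ and $y_{ij}$ for $y_{v_iv_j}$.

Initially $a_j=j$, the chords have negative gaps, and all flow uses the path. The slopes are
$\big(1,\frac{208}{200},\frac{208}{165},\frac{208}{150},\frac{208}{150},\frac{208}{150}\big)$. This phase
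ends at $\theta=75$ with
\[
 a=\big(75,\,79,\,\tfrac{1062}{11},\,107,\,108,\,109\big),\qquad y_{04}=y_{13}=0,\qquad
 y_{25}=-\tfrac{39}{11}.
\]

From here on we use a new parameter $\xi$, with $\xi=0$ at $\theta=75$, and primes denote derivatives with
respect to $\xi$. The time is recovered as $\theta=a_0$. Since the thin flow conditions are positively
homogeneous, this only replaces $a_0'=1$ by $a_0'>0$ and the flow value $u$ by $ua_0'$.

For $\alpha,\beta\in\{0,1\}$, consider the static flow of value $17+6\beta$ that sends $4\alpha$ over
$v_0v_4$, $3\alpha$ over $v_1v_3$ and $6\beta$ over $v_2v_5$. Dividing its value by $u$, and its flow on each
path edge by the capacity, gives the slopes
\begin{equation}\label{eq:DEslopes}
 a'=\Big(\frac{17+6\beta}{208},\ \frac{17-4\alpha+6\beta}{200},\ \frac{17-7\alpha+6\beta}{165},\
 \frac{17-7\alpha}{150},\ \frac{17-4\alpha}{156},\ \frac{17}{170}\Big).
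\end{equation}
Every used chord $e=vw$ also satisfies $x_e/\nu_e=a_w'$, because $\frac4{48}=\frac{13}{156}$,
$\frac3{45}=\frac{10}{150}$ and $\frac6{60}=\frac{17}{170}$.

\begin{claim}\label{cl:thin}
Suppose that $a$ follows \eqref{eq:DEslopes} on an open interval on which all used edges have positive gaps
and all unused edges have negative gaps. Then $(x,a')$ is a thin flow with resetting on this interval and at
its left end.
\end{claim}

\begin{proofClaim}
On the interval, both $E'$ and $E^*$ equal the set of used edges, so the statement is clear. At the left end,
a used edge $vw$ with gap zero has $a_w'>a_v'$, and hence $\rho_{vw}=a_w'$. An unused edge $vw$ with gap zero
has $a_w'<a_v'=\rho_{vw}$.
\end{proofClaim}

From \eqref{eq:DEslopes} we compute
\[
 624\,y_{04}'=600\,y_{13}'=17-16\alpha-18\beta,\qquad 330\,y_{25}'=-1+14\alpha-12\beta .
\]
So the gaps of the first two chords remain proportional. Put $Y\coloneqq624\,y_{04}=600\,y_{13}$ and
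$X\coloneqq330\,y_{25}$. We take $\alpha=1$ exactly when $Y>0$, and $\beta=1$ exactly when $X>0$. Then $(Y,X)$
moves as follows:
\begin{center}
\begin{tabular}{c|c|c|c|c}
 signs of $(Y,X)$ & $(+,-)$ & $(+,+)$ & $(-,+)$ & $(-,-)$\\\hline
 $(Y',X')$ & $(1,13)$ & $(-17,1)$ & $(-1,-13)$ & $(17,-1)$
\end{tabular}
\end{center}
It starts at $(0,-1170)$, reaches $(90,0)$ at $\xi=90$, and reaches $(0,90/17)$ at $\xi=90+90/17$. This last
point is $-1/221$ times the starting point. The velocities in opposite quadrants are opposite, so the half-turn
repeats forever with this scaling factor. The segments accumulate at
\[
 \xi^*=\Big(90+\frac{90}{17}\Big)\cdot\frac{221}{220}=\frac{1053}{11}<96 .
\]

By construction, the chords satisfy the hypothesis of Claim~\ref{cl:thin} on every segment. It remains to check
that the gaps of the five path edges are positive on $(0,\xi^*)$. They are non-negative at $\xi=0$ and affine on
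$[0,90]$. At $\xi=90$ we have
\[
 a=\big(82+\tfrac{37}{104},\ 84.85,\ 102,\ 113,\ 115.5,\ 118\big),
\]
so all five gaps exceed $1$. All slopes in \eqref{eq:DEslopes} lie in $(0,1/6)$, and $\xi^*-90<6$. Hence each gap
changes by less than $1$ on $[90,\xi^*]$.

By Claim~\ref{cl:thin} and the uniqueness of the slopes, the segments are exactly the phases of the extension
algorithm. The direction of $(Y,X)$ changes from each segment to the next, so every segment ends in a breakpoint
of $a$. All these breakpoints lie before time $a_0(\xi^*)<84$.
\end{proof}

\section{Conclusions and Open Questions}

In single-sink networks, the worst-case number of phases of an IDE up to time $T$ is
$P\cdot2^{\Theta(mT/\tmin)}$, and the extension algorithm attains this order with any tie-breaking. Finiteness
extends to acyclic networks with several sinks. It fails for general networks with two sinks, and it fails for DE.

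We did not optimize the constants in the exponents, and our lower bound uses sparse graphs. For dense graphs a
better bound in terms of $n$ and $\Delta$ may hold. If $T$ is the termination time rather than a given horizon,
Corollary~\ref{cor:lower} shows tightness only for $T\ge m\tmin$. We have also not treated edges of transit time
zero.

Both examples in Section~\ref{sec:infinite} rely on two route choices that switch at exactly the same times. We do
not know whether infinitely many phases can persist under all small perturbations of a network. The graph in
Figure~\ref{fig:DE} is not series-parallel, so it does not settle the question for that class~\cite{Kai}. Finally,
our spirals are self-similar and have rational limits. They rule out a finite list of phases, but not an exact
algorithm that uses a richer description of its output.

\begin{thebibliography}{99}

\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces
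de Hilbert}. North-Holland, 1973.

\bibitem{CCL} R.~Cominetti, J.~Correa and O.~Larr\'e. Dynamic equilibria in fluid queueing networks.
\emph{Operations Research} 63(1):21--34, 2015.

\bibitem{CCO} R.~Cominetti, J.~Correa and N.~Olver. Long-term behavior of dynamic equilibria in fluid queuing
networks. \emph{Operations Research} 70(1), 2022. arXiv:2112.10412.

\bibitem{Fil} A.~F.~Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{Graf} L.~Graf. \emph{Dynamic Network Flows with Adaptive Route Choice based on Current Information}.
Springer Spektrum, 2024.

\bibitem{GH} L.~Graf and T.~Harks. A finite time combinatorial algorithm for instantaneous dynamic equilibrium
flows. \emph{Mathematical Programming} 197:761--792, 2023. arXiv:2007.07808.

\bibitem{GHPoA} L.~Graf and T.~Harks. The price of anarchy for instantaneous dynamic equilibria.
arXiv:2007.07794.

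\bibitem{GHS} L.~Graf, T.~Harks and L.~Sering. Dynamic flows with adaptive route choice.
\emph{Mathematical Programming} 183:309--335, 2020.

\bibitem{GRV} L.~Graf, L.~Ritter and L.~Vargas Koch. Long-term behavior of Nash flows over time with tolls.
arXiv:2611.36526.

\bibitem{Kai} M.~Kaiser. Computation of dynamic equilibria in series-parallel networks. arXiv:2002.11428.

\bibitem{KS} R.~Koch and M.~Skutella. Nash equilibria and the price of anarchy for flows over time.
\emph{Theory of Computing Systems} 49(1), 2011.

\bibitem{OSV} N.~Olver, L.~Sering and L.~Vargas Koch. Continuity, uniqueness and long-term behavior of Nash flows
over time. FOCS 2021. arXiv:2111.06877.

\bibitem{Tel} M.~Telgarsky. Benefits of depth in neural networks. COLT 2016.

\bibitem{Vic} W.~S.~Vickrey. Congestion theory and transport investment. \emph{American Economic Review}
59(2):251--260, 1969.

\bibitem{ZSN} T.~Ziemke, L.~Sering and K.~Nagel. Spillback changes the long-term behavior of dynamic equilibria in
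fluid queuing networks. ATMOS 2023.

\end{thebibliography}
\end{document}
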